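# The structure sets of topological spherical space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macko and Wegner computed the simple structure set of $S^n/G$ for every free action of a cyclic group $G$, with $n\ge5$ odd. We remove the hypothesis that $G$ is cyclic. For every finite group acting freely on $S^n$, the structure set and all higher structure sets of $S^n/G$ are the direct sum of a specified quotient of a Wall group of $G$ and an explicit homological term. If the Sylow 2-subgroup is quaternion, the exponents $2,4,6,8,\dots$ in the Macko–Wegner formula become $2,5,6,9,\dots$. For generalized quaternion groups we also give a complete set of invariants by explicit formulas.

## 1. Introduction

Throughout, $X=S^n/G$ is the orbit space of a free topological action of a finite group, and $n\geq5$ is odd. (For even $n$ one has $|G|\le2$.) Write
$$\mathcal S_m(X)=\mathcal S^s_\partial(X\times D^m)$$
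for the simple topological structure group relative to the boundary, so that $\mathcal S_0(X)=\mathcal S^s(X)$. Let $P$ be a Sylow 2-subgroup of $G$, of order $2^K$. It is cyclic (possibly trivial) or generalized quaternion. Put $c=\lfloor (n-1)/4\rfloor$.

### Known results

Cyclic groups of odd order were treated by Browder, Petrie and Wall [BPW], [W1, 14E]. The group of order two was treated by López de Medrano [LdM] and Wall [W1, 14D]. Macko and Wegner [MW1], [MW2, Theorem 1.2] proved that for every **cyclic** $G$,
$$\mathcal S^s(X)\cong \widetilde L^s_{n+1}(G)\oplus(\mathbb Z/2^{\min(K,1)})^c\oplus\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,2i)},\tag{1}$$
where the reduced Wall group $\widetilde L^s_{n+1}(G)$ is free abelian. Balko, Macko, Niepel and Rusin [B1, B2] then computed $\mathcal S_m(X)$ for all $m\geq1$, again for cyclic $G$, extending work of Madsen and Rothenberg.

For non-cyclic groups, Madsen, Thomas and Wall [MTW] determined which groups act; see the survey [Ha]. Space forms with group $SL_2(\mathbb F_p)$ were studied in [LM]. The surgery obstruction maps are known from work of Cappell–Shaneson, Taylor–Williams and Hambleton–Milgram–Taylor–Williams; see [HU, Theorem A].

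These results leave an extension problem, which in the cyclic case is the main content of (1). To my knowledge it has not been solved for groups with quaternion Sylow 2-subgroup. We solve it for all $G$ and all $m$.

### New results

Set $J=\{0,1\}$ if $P$ is cyclic, and $J=\{0,1,3\}$ if $P$ is quaternion. For $j>0$ set
$$e(j)=\begin{cases}2\lceil j/4\rceil+1&\text{if $P$ is quaternion and } j\equiv7 \pmod 8,\\ 2\lceil j/4\rceil&\text{otherwise.}\end{cases}$$
For an abelian group $M$, let $M[k]$ be the subgroup killed by $k$.

Let $\overline L_q(G)$ be the cokernel of the assembly map $H_q(BG;\mathbb L)\to L_q^s(G)$. By Section 2, it is the quotient of $L_q^s(G)$ by:

- $L_q(1)$, if $q$ is even;
- a copy of $H_1(G;\mathbb F_2)$, if $q\equiv3\pmod 4$;
- a copy of $\mathbb Z/2$ (for $P$ quaternion) or $0$ (for $P$ cyclic), if $q\equiv1\pmod4$.

**Theorem A.** *Let $G$ be any finite group acting freely on $S^n$, with $n\ge5$ odd. Let $m\geq0$ and $q=n+m+1$. Then*
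$$\mathcal S_m(X)\cong\overline L_q(G)\oplus\mathbb Z^\delta\oplus E\oplus A,$$
*where $\delta=1$ if $m$ is a positive multiple of $4$, $\delta=0$ otherwise, and*
$$E=\bigoplus_{\substack{0<j<n\\ j\equiv q-1\ (4)}}H_j(G;\mathbb Z)[2^{e(j)}],\qquad A=\bigoplus_{\substack{j\notin J\\ j\equiv q+1\ (4)}}H_j(X;\mathbb F_2).$$

Put $e_i=e(4i-1)$. Thus $e_i=2i$, except that $e_i=2i+1$ when $P$ is quaternion and $i$ is even.

**Corollary B.** *Let $r=\dim H_1(G;\mathbb F_2)$. Then*
$$\mathcal S^s(X)\cong\widetilde L^s_{n+1}(G)\oplus(\mathbb Z/2)^{rc}\oplus\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,e_i)}.$$
*In particular, for every free action of the generalized quaternion group $Q$ of order $2^K$ on $S^{4c+3}$, with $c\geq1$,*
$$\mathcal S^s(S^{4c+3}/Q)\cong\mathbb Z^{2^{K-2}+2}\oplus(\mathbb Z/2)^{2c}\oplus\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,e_i)},\qquad (e_i)=(2,5,6,9,10,13,\dots).$$

For cyclic $G$ the first formula is (1). The smallest quaternion example is
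$$\mathcal S^s(S^7/Q_8)\cong\mathbb Z^4\oplus(\mathbb Z/2)^2\oplus\mathbb Z/4.$$

The torsion invariants of [MW1, MW2] depend on a choice of splitting. Theorem C in Section 7 gives their quaternion analogues by a formula in the normal invariant and the $\rho$-invariant.

We do not recompute the Wall groups of a general $G$; for these see [W3, HT]. We use (1) only for groups of prime-power order. The main new steps are a sharp integrality criterion for $\rho$ over $Q$, and the use of free $\mathrm{Pin}(2)$-actions in the role that circle actions play in [W1, Chapter 14].

## 2. Tools

**(T1) The surgery sequence** [Ra, §§18, 25 and Appendix C]. Let $\mathbb L$ be the 1-connective quadratic $L$-spectrum. Its nonzero homotopy groups are $\pi_{4i}\mathbb L=\mathbb Z$ and $\pi_{4i-2}\mathbb L=\mathbb F_2$, for $i\ge1$. There is an exact sequence, natural for all maps of connected complexes $Z$,
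$$H_q(Z;\mathbb L)\xrightarrow{\theta}L^s_q(\pi_1Z)\xrightarrow{\partial}\mathbb S_q(Z)\xrightarrow{\eta}H_{q-1}(Z;\mathbb L)\xrightarrow{\theta}L^s_{q-1}(\pi_1Z).$$
For $Z=X$ and $q=n+m+1$ it is the geometric surgery sequence. In that case $\mathbb S_q(X)=\mathcal S_m(X)$, and $H_{q-1}(X;\mathbb L)$ is the group $\mathcal N_m(X)$ of normal invariants.

Periodicity gives $\mathcal S_m(X)\cong\mathcal S_{m+4}(X)$ for $m\ge1$. It also gives an exact sequence $0\to\mathcal S_0(X)\to\mathcal S_4(X)\to\mathbb Z$.

**(T2) Pull-back.** Structures pull back along finite coverings and circle bundles, compatibly with normal invariants. Simplicity is preserved [An], and the base need not be orientable. For $m\ge1$ addition is given by stacking, so pull-back is a homomorphism.

**(T3) Splitting at 2** [TW]. The spectrum $\mathbb L_{(2)}$ is a product of Eilenberg–Mac Lane spectra. This gives a *homological splitting*
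$$\mathcal N_m(X)_{(2)}=\bigoplus_jH_j(X;\pi_{q-1-j}\mathbb L_{(2)}).$$
For any closed manifold $Z$ it also gives a *cohomological splitting*, natural for pull-backs:
$$\mathcal N_m(Z)_{(2)}=\bigoplus_iH^i(Z;\pi_{i+m}\mathbb L_{(2)}).$$
The two splittings need not correspond under Poincaré duality, and we keep them apart.

For $m=0$, let $\ell$ be the projection to $\bigoplus_{i>0}H^{4i}(Z;\mathbb Z_{(2)})$. If $Z$ is oriented of dimension divisible by $4$, the simply connected surgery obstruction is $\langle\ell\cdot L(Z),[Z]\rangle$, where $L(Z)$ is the Hirzebruch class.

For $H\le G$, let $\gamma:X_H=S^n/H\to X$ be the covering. On normal invariants $\gamma^*$ is the homology transfer. So $\gamma_*$ and $\gamma^*$ respect the homological splitting, and $\gamma_*\gamma^*=[G:H]$ at the prime 2. By the Atiyah–Hirzebruch spectral sequence, $\gamma_*\gamma^*$ is invertible at every prime not dividing $[G:H]$.

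**(T4) Wall groups** [W3, HT]. For finite $G$, the group $L_i^s(G)$ is finitely generated, has no odd torsion, and is finite for odd $i$. For even $i$, the multisignature $\operatorname{sign}:L_i^s(G)\to R(G)$ has finite kernel. We need the following special cases.

- For a nontrivial cyclic 2-group, $\widetilde L_0^s$ and $\widetilde L_2^s$ are torsion-free, $L_1^s=0$, and $L_3^s=\mathbb Z/2$.
- For a generalized quaternion 2-group $Q$, we have $SK_1(\mathbb Z[Q])=0$ [Ol, 14.4]. The group $L_0^s(Q)$ is torsion-free, and $L_2^s(Q)=L_2(1)$. See [W3, §5.2], as recalled in [HU].
- For $C_2$ with the nontrivial orientation character, $L_0,L_1,L_2,L_3$ are $\mathbb Z/2,0,\mathbb Z/2,0$. The nonzero groups are detected by the Arf invariant [W1, 13A.1].

**(T5) Assembly** ([CS], [HMTW]; in this form [HU, Theorem A]). For a cyclic or quaternion 2-group $P$, the map $\theta$ is injective on the summands $H_0(P;\mathbb Z_{(2)})$ and $H_j(P;\mathbb F_2)$, $j\in J$, of $H_*(BP;\mathbb L)_{(2)}$. It vanishes on all other summands.

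**(T6) The $\rho$-invariant.** For $\xi=[M\to X]\in\mathcal S_0(X)$, let $\rho(\xi)$ be the difference of the Atiyah–Singer invariants of $M$ and $X$. It is a rational virtual character restricted to $G\smallsetminus\{1\}$, and pull-back to $X_H$ restricts it to $H\smallsetminus\{1\}$. The map $\rho$ is a homomorphism [CM], and $\rho\partial=\operatorname{sign}|_{G\smallsetminus\{1\}}$ [Pe].

Wall's formula [W1, 14C.4 and 14E.8] says the following. Suppose a structure on the standard lens space $S^{4c+3}/C$, with $C\subset S^1$, is pulled back from a structure on $\mathbb CP^{2c+1}$. Let $s_i\in\mathbb Z$ be the splitting invariant of the latter along $\mathbb CP^{2i}$. Then
$$\rho(g)=8\sum_{i=1}^cs_i\,(f^{2c+2-2i}-f^{2c-2i}),\qquad f=\frac{1+g}{1-g}.\tag{2}$$

**(T7) Group homology.** The map $X\to BG$ is $n$-connected, and $H_j(G;\mathbb Z)=0$ for even $j>0$. If $P$ is cyclic, then $G$ has a normal 2-complement, so $G$ and $P$ have the same 2-local homology. If $P$ is quaternion, then $n\equiv3\pmod4$ and $G$ has 2-period $4$ [Sw]. In particular $H_{4i-1}(G;\mathbb Z_{(2)})\cong\mathbb Z/2^K$.

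Write $A(X)$ for the group $A$ of Theorem A, and put
$$I=I(X)=\bigoplus_{0<j<n,\ j\equiv q-1\ (4)}H_j(G;\mathbb Z_{(2)}).$$
Note that $I=0$ for odd $m$.

**Lemma 2.1.** *For $0\le m\le3$ there is an exact sequence*
$$0\to\overline L_q(G)\to\mathcal S_m(X)\xrightarrow{\eta}\ker\theta\to0.$$
*The group $\ker\theta\subset\mathcal N_m(X)$ is finite, and its 2-primary part is $I\oplus A$.*

*Proof.* Statement (T5) holds for $G$ as well. Vanishing passes from $P$ to $G$ because $H_*(P)\to H_*(G)$ is onto at 2. Injectivity passes because the transfer is injective at 2 and commutes with assembly.

The reduced homology of $BG$ is torsion, and Wall groups have no odd torsion. So the image of assembly is generated by $L_q(1)$ and the summands indexed by $J$. These all come from $X$, which gives the exact sequence.

For $0\le m\le3$ the group $\widetilde H_{n+m}(X;\mathbb L)$ is finite, and $\theta$ is injective on $L_{q-1}(1)$. So $\ker\theta$ is finite. Its 2-primary part is read off from (T5). ∎

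By Lemma 2.1, (T4) and (T6), the image of $\partial$ has finite index in $\mathcal S_0(X)$, and
$$\ker\rho=\operatorname{Tors}\mathcal S_0(X).\tag{3}$$

## 3. Reduction to quaternion groups

For $0\le m\le3$ define
$$T=T(X)=\eta(\operatorname{Tors}\mathcal S_m(X)).$$

**Proposition 3.1.** *Let $G$ be a $p$-group, possibly trivial, and let $0\le m\le3$.*

1. *If $p$ is odd, then $T$ has no $p$-torsion.*
2. *If $p=2$, then $T=I'\oplus A$ for a subgroup $I'\subset I$ isomorphic to $E$. Moreover the surjection $\operatorname{Tors}\mathcal S_m(X)\to T$ splits.*

*Proof of Theorem A, assuming Proposition 3.1.* First let $m\le3$. For $H\le G$ we have $\gamma_*T(X_H)\subset T(X)$ by (T1). We also have $\gamma^*T(X)\subset T(X_H)$, by (T2) if $m\geq1$ and by (3) if $m=0$.

Take $H$ to be a Sylow $p$-subgroup with $p$ odd. Then $\gamma^*$ is injective on $p$-primary normal invariants, so $T(X)$ has no $p$-torsion. Hence $T(X)\subset I(X)\oplus A(X)$.

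Now take $H=P$. On $I(X)\oplus A(X)$, the map $\gamma_*\gamma^*$ is multiplication by the odd number $[G:P]$. Therefore
$$T(X)=\{t\in I(X)\oplus A(X):\gamma^*t\in T(X_P)\}=\{t\in I(X):\gamma^*t\in I'\}\oplus A(X).$$
By (T7), the injection $\gamma^*:I(X)\to I(X_P)$ is bijective, except possibly when $P$ is quaternion and $q\equiv2\pmod4$. In that case $I(X_P)$ has exponent 2, so $I'=I(X_P)$ and $E=I(X)$. In all cases $T(X)\cong E\oplus A$.

Let $s$ be a splitting for $X_P$. Then $\gamma_*\circ s\circ\gamma^*\circ[G:P]^{-1}$ is a splitting for $X$. By Lemma 2.1,
$$\operatorname{Tors}\mathcal S_m(X)\cong\operatorname{Tors}\overline L_q(G)\oplus E\oplus A.$$
The finitely generated groups $\mathcal S_m(X)$ and $\overline L_q(G)$ have the same rank. This proves the theorem for $m\le3$.

The term $H_n(X;\pi_4\mathbb L)=\mathbb Z$ makes the rank of $\mathcal S_4(X)$ one more than that of $\mathcal S_0(X)$. So (T1) gives $\mathcal S_4(X)\cong\mathcal S_0(X)\oplus\mathbb Z$. Periodicity gives the remaining cases. ∎

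*Proof of Proposition 3.1 for cyclic $G$.* If $G=1$, then $\mathcal S_m(X)=A$ and the claims are clear. Assume $G\ne1$. For $p=2$, the group $\overline L_q(G)$ is torsion-free by (T4) and (T5). So $\operatorname{Tors}\mathcal S_m(X)\to T$ is bijective, and only $T$ remains to be found.

Let $m$ be odd. Then $\mathcal S_m(X)$ is finite, so $T=\ker\theta$. For $p=2$ this is $A$. For odd $p$, the Atiyah–Hirzebruch spectral sequence gives $\widetilde H_{n+m}(X;\mathbb L)_{(p)}=0$, because $n+m$ is even.

Let $m=0$. Formula (1) gives part 1, and for $p=2$ it gives $T\cong E\oplus A$. Since $E[2]=I[2]$, counting shows $T[2]=(I\oplus A)[2]$. So $A\subset T$, and $T=I'\oplus A$ with $I'=T\cap I$. Cancellation of finite abelian groups gives $I'\cong E$.

Let $m=2$. Choose a map from $X$ to a lens space $X'$ of dimension $n+2$ that induces an isomorphism on $\pi_1$. This map is $n$-connected, and we claim that $H_{n+2}(X;\mathbb L)\to H_{n+2}(X';\mathbb L)$ is an isomorphism at $p$. For odd $p$ this holds because $\mathbb L_{(p)}$ is 3-connected. For $p=2$ it holds summand by summand, since $H_n(X;\mathbb F_2)\to H_n(X';\mathbb F_2)$ is bijective. By Lemma 2.1, $\mathcal S_2(X)\to\mathcal S_0(X')$ is an isomorphism at $p$, and the case $m=0$ applies. ∎

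It remains to prove Proposition 3.1 for the generalized quaternion group
$$Q=\langle x,y\mid x^N=1,\ y^2=x^{N/2},\ yxy^{-1}=x^{-1}\rangle,\qquad N=2^{K-1}\geq4.$$
Put $C=\langle x\rangle$. We regard $Q$ as a subgroup of $\mathrm{Pin}(2)=S^1\cup S^1y\subset S^3$, with $C\subset S^1$.

## 4. Signatures of simple forms over $\mathbb Z[Q]$

Let $\chi:C\to S^1$ be the inclusion. The irreducible characters of $Q$ are four linear characters with values $\pm1$, and $\psi_a=\operatorname{Ind}_C^Q\chi^a$ for $0<a<N/2$. All are real-valued. The $\psi_a$ with $a$ odd are symplectic, and the other characters are orthogonal.

Accordingly, $\mathbb Q[Q]$ is the product of matrix algebras over totally real fields and one totally definite quaternion algebra $\Delta$. The real places of the centre of each factor correspond to the characters in one Galois orbit.

The sum of the characters in an orthogonal Galois orbit is an integral combination of permutation characters. This is clear for linear characters. The other orthogonal orbits consist of the $\psi_a$ for which $\chi^a$ has a given order $2^s$, with $2\le s\le K-2$. The sum of such an orbit is $\operatorname{Ind}_{H_s}^Q1-\operatorname{Ind}_{H_{s-1}}^Q1$, where $H_s=\langle x^{2^s},y\rangle$.

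The next proposition belongs to the circle of calculations in [W3], whose arithmetic method we follow. We give a proof because the exact lattice determines our exponents.

**Proposition 4.1.** *The image $\Lambda$ of $\operatorname{sign}:L_0^s(Q)\to R(Q)$ consists of the $\sigma=\sum m_\phi\phi$ such that:*

- (a) *$4\mid m_\phi$ for every irreducible character $\phi$;*
- (b) *$8\mid m_{\psi_a}$ for every odd $a$;*
- (c) *$8\mid\langle\sigma,\operatorname{Ind}_H^Q1\rangle$ for every subgroup $H\le Q$.*

*Proof.* We use $k\times k$ matrices with $4\mid k$. Let $\mathsf h$ be the standard hyperbolic matrix and $\operatorname{Nrd}$ the reduced norm. Then $\operatorname{Nrd}\mathsf h=1$. Also $\operatorname{Nrd}(M^*)=\operatorname{Nrd}(M)$, since all characters are real.

Hermitian matrices over $\Delta$, and over its completions, have a Moore determinant $\operatorname{Pf}$. On a diagonal matrix it is the product of the entries. It satisfies
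$$\operatorname{Pf}(M^*\lambda M)=\operatorname{Nrd}(M)\operatorname{Pf}(\lambda),\qquad\operatorname{Pf}(\mathsf h)=1.$$

*Necessity.* After stabilization, an element of $L_0^s(Q)$ has an even hermitian matrix $\lambda\in GL_k(\mathbb Z[Q])$ with $4\mid k$ and $\operatorname{Nrd}\lambda=\operatorname{Nrd}(\pm g)$ for some $g\in Q$.

Restricting to $H$ and augmenting gives an even unimodular lattice of signature $\langle\operatorname{sign}\lambda,\operatorname{Ind}_H^Q1\rangle$. This proves (c).

Each linear character turns $\lambda$ into an even unimodular lattice of rank $k$. Its rank and signature are divisible by 4, so its determinant is $1$. It follows that the sign in $\pm g$ is $+$ and that $g\in[Q,Q]$. Hence $\operatorname{Nrd}\lambda=1$. For orthogonal $\phi$, the real symmetric matrix $\phi(\lambda)$ thus has determinant 1 and size divisible by 4. So its signature $m_\phi$ is divisible by 4.

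For (b), note that $\mathbb Z_2[Q]$ is a complete local ring with residue field $\mathbb F_2$. Nonsingular quadratic forms over it are classified by their reductions [W2]. Our form reduces to the reduction of an even unimodular lattice, which has Arf invariant zero. So $\lambda=M^*\mathsf hM$ with $M\in GL_k(\mathbb Z_2[Q])$, and $\operatorname{Nrd}(M)^2=1$.

By a theorem of Wall [Ol, Theorem 7.3], the torsion subgroup of $\operatorname{Nrd}K_1(\mathbb Z_2[Q])$ is $\operatorname{Nrd}(\pm Q)$. Elements of $\pm Q$ have reduced norm 1 in $\Delta$. Hence the $\Delta$-component of $\lambda$ has Moore determinant 1. At each real place its quaternionic signature is therefore divisible by 4. The multiplicity of the corresponding $\psi_a$ is twice this signature. This proves (b) and the rest of (a).

*Sufficiency.* Let $\sigma$ satisfy (a)–(c), and take $k$ large. We first construct a hermitian matrix $\lambda\in GL_k(\mathbb Q[Q])$ with multisignature $\sigma$ such that, for every prime $p$,
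$$\lambda=M_p^*\mathsf hM_p,\qquad M_p\in GL_k(\mathbb Q_p[Q]),\qquad\operatorname{Nrd}M_p=1.\tag{4}$$

On an orthogonal factor $\operatorname{End}_F(W)$, hermitian matrices correspond to symmetric $F$-bilinear forms on $W^k$. Prescribe the hyperbolic form at every finite place of $F$, and signature $m_\phi$ at the real place belonging to $\phi$.

By (a), all prescribed determinants agree with that of the hyperbolic form. The Hasse symbol at $\phi$ differs from the hyperbolic one by $(-1)^{m_\phi/4}$. The product of these signs is 1, by (c) and the remark on Galois orbits. So a global form with these localizations exists [OM, 72:1].

Identify its space with $W^k$ so that its matrix has reduced norm exactly 1. The local isometries then have determinant $\pm1$ at each place. Composing with reflections gives (4) on this factor.

On $\Delta$, choose a diagonal form whose entries have product 1 and whose signature at $\phi$ is $m_\phi/2$. This is possible by weak approximation, since by (b) the required number of negative entries at each real place is even. Reduced norms are surjective at finite places, so this form is isometric to $\mathsf h$ there. Comparing Moore determinants gives (4) on this factor.

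Let $\Pi$ be a finite set of primes, containing 2, outside which $\lambda\in GL_k(\mathbb Z_p[Q])$. Strong approximation for $SL_k$ [PR, Theorem 7.12] gives $M\in GL_k(\mathbb Q[Q])$ with $\operatorname{Nrd}M=1$ and
$$M_pM\in GL_k(\mathbb Z_p[Q])\quad(p\in\Pi),\qquad M\in GL_k(\mathbb Z_p[Q])\quad(p\notin\Pi).$$
Then $M^*\lambda M$ lies in $GL_k(\mathbb Z[Q])$. It is even, because it is hyperbolic over $\mathbb Z_2[Q]$. It is simple, because its reduced norm is 1 and $SK_1(\mathbb Z[Q])=0$. Its multisignature is $\sigma$. ∎

## 5. Quaternion groups: the model and the cases $m=1,2,3$

Now $G=Q$ and $n=4c+3$. Let $X_0=S(\mathbb H^{c+1})/Q$ be the standard linear space form.

Since $X\to BQ$ is $n$-connected, there is a map $X_0\to X$ inducing the identity on $\pi_1$. Both fundamental classes map to generators of $H_n(Q;\mathbb Z)$, so this map has odd degree. It therefore identifies the groups $I$ and $A$ of the two spaces. By Lemma 2.1 it induces an isomorphism on $\mathcal S_m$ for $m\le3$. **So we may assume $X=X_0$.**

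Put $Y=S^{4c+3}/\mathrm{Pin}(2)$. This is an $\mathbb RP^2$-bundle over $\mathbb HP^c$. It is non-orientable, has dimension $4c+2\ge6$, and has fundamental group $C_2$. There is a commutative square
$$\begin{array}{ccc}X_C&\longrightarrow&\mathbb CP^{2c+1}\\ \downarrow&&\downarrow\\ X&\xrightarrow{\ \pi\ }&Y\end{array}\tag{5}$$
whose horizontal maps are circle bundles and whose vertical maps are double covers.

Let $t$ generate $H^2(\mathbb CP^\infty;\mathbb Z)$, and let $u\in H^4(BS^3;\mathbb Z)$ be the generator that restricts to $t^2$. We also write $u$ for its pull-backs. For $1\le i\le c$, the class $u^i$ generates both $H^{4i}(Y;\mathbb Z)=\mathbb Z$ and $H^{4i}(X;\mathbb Z)=\mathbb Z/2^K$. Cap product with $u$ gives the periodicity of the homology of $Q$, naturally for subgroups.

**The case $m=2$.** Here $\overline L_q(Q)=0$ by (T4), so $\mathcal S_2(X)=T=I\oplus A$. The group $I$ is a sum of copies of $Q^{\rm ab}=(\mathbb Z/2)^2$, so $I=E$.

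For $m=1,3$ the group $\mathcal S_m(X)$ is finite, and $T=A$ has exponent 2. So it suffices to show that
$$\eta(\mathcal S_m(X)[2])=A.\tag{6}$$

**The case $m=3$.** Here $A=\bigoplus_{i=1}^cH_{4i}(Q;\mathbb F_2)$. Let $H\cong C_2$ be the centre of $Q$. Since $u^i$ restricts nontrivially to $H$ modulo 2, the map $A(X_H)\to A(X)$ is an isomorphism. By the cyclic case $\mathcal S_3(X_H)\cong A(X_H)$. Applying $\gamma_*$ proves (6).

**The case $m=1$.** Consider the exact sequence
$$\mathcal N_2(Y)\to\mathbb Z/2\to\mathcal S_1(Y)\to\mathcal N_1(Y)\to0$$
given by (T4). The Kervaire problem on the top cell of $\mathbb HP^c\times D^2$ pulls back to its product with $\mathbb RP^2$. This product has Arf invariant 1, since $\mathbb RP^2$ has odd Euler characteristic. So the first map is onto, and $\mathcal S_1(Y)\cong\mathcal N_1(Y)$. By (T2),
$$\pi^*(\mathcal N_1(Y)[2])\subset\eta(\mathcal S_1(X)[2]).$$

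In the cohomological splitting,
$$A=\mathcal N_1(X)[2]=\bigoplus_{i=0}^c u^iH^1(Q;\mathbb F_2).$$
The subgroup $\pi^*(\mathcal N_1(Y)[2])$ contains every $u^i\epsilon$, where $\epsilon\in H^1(Q;\mathbb F_2)$ has kernel $C$. For $Q_8$, each of the three cyclic subgroups of order 4 can serve as $C$, using a conjugate of $\mathrm{Pin}(2)$. This proves (6) for $Q_8$.

For general $Q$, use the homological description $A=\bigoplus_{i=0}^cH_{4i+2}(Q;\mathbb F_2)$. The Bockstein and periodicity identify each summand with $Q^{\rm ab}$, naturally for quaternion subgroups. The subgroups $\langle x^{N/4},y\rangle$ and $\langle x^{N/4},xy\rangle$ are isomorphic to $Q_8$, and together they generate $Q$. Applying $\gamma_*$ for these two subgroups proves (6).

## 6. Quaternion groups: the case $m=0$

Here $\overline L_q(Q)$ is torsion-free, so $\operatorname{Tors}\mathcal S_0(X)\to T$ is bijective. We must compute $T$.

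### Elements of order two

We have $\mathcal N_0(X)=I\oplus A\oplus B$, where
$$I=\bigoplus_{i=1}^cH_{4i-1}(Q;\mathbb Z),\qquad A=\bigoplus_{i=1}^cH_{4i+1}(Q;\mathbb F_2),\qquad B=H_1(Q;\mathbb F_2).$$
By periodicity, $A$ is generated by the images of the groups $A(X_H)$ with $H$ cyclic. The subgroup $I[2]$ is the image of $I(X_H)$ for the centre $H$, because $\mathbb RP^{4i-1}\to S^{4i-1}/Q$ has degree $2^{K-1}$. The cyclic case therefore gives $I[2]\oplus A\subset T$. Consequently
$$T=I'\oplus A\quad\text{with } I'=T\cap I,\qquad\mathcal N_0(X)[2]\subset T\oplus B.$$

Now use the cohomological splitting. The projection
$$\ell:\mathcal N_0(X)\to\bigoplus_{i=1}^cH^{4i}(X;\mathbb Z)=(\mathbb Z/2^K)^c$$
is split surjective. Its kernel is isomorphic to $(\mathbb Z/2)^{2c+2}\cong A\oplus B$, and so is contained in $T\oplus B$. By cancellation,
$$I'\cong\ell(T\oplus B).\tag{7}$$
Since the image of $\eta$ is $I\oplus A$, every $\xi\in\mathcal S_0(X)$ also satisfies
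$$\ell\eta(\xi)\in\ell(T\oplus B)\iff\eta(\xi)\in T.\tag{8}$$

### An integrality criterion

For $H\le Q$ and a virtual character $\phi$ of $H$ with $\phi(1)=0$, put
$$\langle\rho(\xi),\phi\rangle_H=\frac1{|H|}\sum_{g\in H\smallsetminus\{1\}}\rho(\xi)(g)\overline{\phi(g)}\in\mathbb Q.$$
This pairing satisfies Frobenius reciprocity. Let $\beta_H=\operatorname{Ind}_H^Q1-[Q:H]$.

**Lemma 6.1.** *Let $\xi\in\mathcal S_0(X)$ and $H\le Q$. Then:*

1. *$\langle\rho(\xi),\epsilon-1\rangle_H\in8\mathbb Z$ for every homomorphism $\epsilon:H\to\{\pm1\}$;*
2. *$\langle\rho(\xi),\beta_H\rangle_Q\in8\mathbb Z$.*

*Proof.* For part 1, let $f:X_H\to\mathbb RP^n$ induce $\epsilon$, and let $\epsilon_0$ be the sign character of $C_2$. Consider the two homomorphisms $\mathcal S_0(X_H)\to\mathbb Q$ given by
$$\xi'\mapsto\langle\rho(\xi'),\epsilon-1\rangle_H,\qquad\xi'\mapsto\langle\rho(f_*\xi'),\epsilon_0-1\rangle_{C_2}.$$
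On $\partial\lambda$, both give the signature of $\lambda$ at $\epsilon$ minus its signature at the trivial character. So they agree on a subgroup of finite index, and hence everywhere.

For $\mathbb RP^n$, the cyclic case gives $T=\ker\theta$. So every structure on $\mathbb RP^n$ is the sum of a torsion element and an element in the image of $\partial$. Each value of the second homomorphism is therefore a difference of signatures of even unimodular lattices, and lies in $8\mathbb Z$. Now take $\xi'=\gamma^*\xi$.

For part 2, let $H'\le H$ have index 2, with corresponding character $\epsilon$. Then
$$\beta_{H'}=2\beta_H+\operatorname{Ind}_H^Q(\epsilon-1).$$
Since $\beta_Q=0$ and $Q$ is a 2-group, part 2 follows from part 1 by induction on the index. ∎

Put $w=\chi+\chi^{-1}-2\in R(C)$, and define
$$R_j(\xi)=\tfrac18\langle\rho(\xi),w^j\rangle_C\qquad(j\geq1).$$

**Lemma 6.2.** *We have $\eta(\xi)\in T$ if and only if $R_j(\xi)\in\mathbb Z$ for all even $j$ and $R_j(\xi)\in2\mathbb Z$ for all odd $j$.*

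*Proof.* By exactness and (3), $\eta(\xi)\in T$ if and only if $\rho(\xi)$ is the restriction of an element of $\Lambda$.

Let $\sigma=\sum m_\phi\phi$ be the unique extension of $\rho(\xi)$ to $Q$ in which the trivial character has coefficient zero. Then $m_\phi=\langle\rho(\xi),\phi-\phi(1)\rangle_Q$. The lattice $\Lambda$ contains eight times the regular character, and in every element of $\Lambda$ the trivial character has coefficient in $8\mathbb Z$. Hence $\eta(\xi)\in T$ if and only if $\sigma\in\Lambda$.

By Lemma 6.1, condition (c) of Proposition 4.1 holds automatically for $\sigma$. So does condition (a) for the linear characters. What remains is that $m_{\psi_a}\in4\mathbb Z$ for even $a$ and $m_{\psi_a}\in8\mathbb Z$ for odd $a$.

Put $v_a=\frac18\langle\rho(\xi),\chi^a+\chi^{-a}-2\rangle_C$. Since $\psi_a-2=\operatorname{Ind}_C^Q(\chi^{\pm a}-1)+\beta_C$, Lemma 6.1 gives
$$m_{\psi_a}\equiv4v_a\pmod{8\mathbb Z}.$$
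So $\sigma\in\Lambda$ if and only if
$$v_a\in\mathbb Z\quad(a\text{ even}),\qquad v_a\in2\mathbb Z\quad(a\text{ odd})\tag{9}$$
for $0<a<N/2$. Condition (9) is automatic for $a=0$, and for $a=N/2$ by Lemma 6.1. Also $v_a$ depends only on $\pm a$ modulo $N$. So we may equivalently require (9) for all $a\geq1$.

The binomial theorem gives
$$R_j(\xi)=\sum_{a=1}^j(-1)^{j-a}\binom{2j}{j-a}v_a.$$
This integer matrix is unitriangular, and its entries with $j-a$ odd are even. Its inverse has the same two properties. Hence $(v_a)$ satisfies (9) if and only if $(R_j(\xi))$ does. ∎

### The calculation

Let $\omega\in\mathcal S_0(Y)$, and write $\ell\eta(\omega)=\sum_{i=1}^c\ell_iu^i$ with $\ell_i\in\mathbb Z_{(2)}$. Then $\ell\eta(\pi^*\omega)$ is the vector $(\ell_i)$ modulo $2^K$.

Every vector in $(\mathbb Z/2^K)^c$ arises in this way. Indeed, by (T3) it arises from a normal invariant of $Y$. By (T4) the surgery obstruction of that normal invariant is an Arf invariant. It can be removed by connected sum with the Kervaire problem of dimension $4c+2$, which does not change $\ell$.

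Lift $\omega$ to $\mathbb CP^{2c+1}$. By (T3), its splitting invariants are the integers
$$s_i=\text{the coefficient of }t^{2i}\text{ in }\Big(\frac t{\tanh t}\Big)^{2i+1}\sum_{k=1}^c\ell_kt^{2k}.\tag{10}$$
The series $t/\tanh t$ lies in $1+t^2\mathbb Z_{(2)}[[t^2]]$. So (10) is a unitriangular change of coordinates over $\mathbb Z_{(2)}$.

On $C\smallsetminus\{1\}$ put $z=4/w$. In the notation of (2), $z=f^2-1$. Define integers $a_i$ by the polynomial identity
$$\sum_{i=1}^cs_i\,z(1+z)^{c-i}=\sum_{i=1}^ca_iz^i.\tag{11}$$
This change of coordinates lies in $GL_c(\mathbb Z)$. By (2) and (5),
$$\rho(\pi^*\omega)|_{C\smallsetminus\{1\}}=8\sum_{i=1}^ca_iz^i.$$

For $g\in C\smallsetminus\{1\}$, the number $z(g)=4g/(1-g)^2$ is an algebraic integer, because $1-g$ divides 2. Hence the Galois-invariant sums
$$\tau_k=\sum_{g\in C\smallsetminus\{1\}}z(g)^k\qquad(k\geq0)$$
are integers. Moreover $\tau_0=N-1$ is odd. Put
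$$b_j=\sum_{i=j}^c\tau_{i-j}a_i,\tag{12}$$
so that $b_j=0$ for $j>c$. Together, (10)–(12) define a fixed matrix $U\in GL_c(\mathbb Z_{(2)})$ with $(b_j)=U(\ell_i)$.

Now
$$R_j(\pi^*\omega)=\sum_{i=1}^c\frac{a_i}N\sum_{g\in C\smallsetminus\{1\}}z(g)^iw(g)^j.$$
For $i<j$ we have $z^iw^j=4^iw^{j-i}$, and $w^{j-i}$ is a virtual character vanishing at $1$. So these terms lie in $4\mathbb Z$. For $i\geq j$ we have $z^iw^j=4^jz^{i-j}$. Therefore
$$R_j(\pi^*\omega)\equiv\frac{4^jb_j}N=\frac{2^{2j+1}b_j}{2^K}\pmod{4\mathbb Z}.\tag{13}$$

By Lemma 6.2, $\eta(\pi^*\omega)\in T$ exactly when $2^K\mid2^{2j+1}b_j$ for even $j$ and $2^K\mid2^{2j}b_j$ for odd $j$. All vectors modulo $2^K$ occur, so (8) gives
$$U\ell(T\oplus B)=\{b\in(\mathbb Z/2^K)^c:\ 2^{e_j}b_j=0\text{ for all }j\}.\tag{14}$$
By (7),
$$I'\cong\bigoplus_{j=1}^c\mathbb Z/2^{\min(K,e_j)}\cong E.$$
This completes the proof of Proposition 3.1, and hence of Theorem A. ∎

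*Proof of Corollary B.* Take $m=0$ in Theorem A. By (T7), $E\cong\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,e_i)}$, and $A$ is a sum of $c$ copies of $H_1(G;\mathbb F_2)$. The group $Q$ has $r=2$, and it has $2^{K-2}+3$ irreducible characters. By (T4) and Proposition 4.1, $\widetilde L_0^s(Q)\cong\mathbb Z^{2^{K-2}+2}$. ∎

## 7. Explicit invariants

Let $X=S(\mathbb H^{c+1})/Q$ and $\xi\in\mathcal S^s(X)$. Put
$$b(\xi)=U\ell\eta(\xi)\in(\mathbb Z/2^K)^c,$$
where $U$ is given by (10)–(12). Let
$$\mathbf k(\xi)\in\bigoplus_{i=1}^cH^{4i-2}(X;\mathbb F_2)\cong(\mathbb Z/2)^{2c}$$
be the indicated components of $\eta(\xi)$ in the cohomological splitting. For $1\le j\le c$, define a homomorphism $\mathbf r_j:\mathcal S^s(X)\to\mathbb Q/\mathbb Z$ by
$$\mathbf r_j(\xi)=\begin{cases}\dfrac{b_j(\xi)}{2^K}-\dfrac{R_j(\xi)}{2^{2j+1}}&\text{if } e_j<K,\\[2ex] \dfrac{b_j(\xi)}{2^K}&\text{if } e_j\geq K.\end{cases}$$

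**Theorem C.** *The map $\mathbf r_j$ takes values in the cyclic subgroup of order $2^{\min(K,e_j)}$, and*
$$(\rho,\mathbf k,\mathbf r_1,\dots,\mathbf r_c):\ \mathcal S^s(X)\longrightarrow\operatorname{im}\rho\oplus(\mathbb Z/2)^{2c}\oplus\bigoplus_{j=1}^c\mathbb Z/2^{\min(K,e_j)}$$
*is an isomorphism.*

*Proof.* Given $\xi$, choose $\omega\in\mathcal S_0(Y)$ with $\ell\eta(\pi^*\omega)=\ell\eta(\xi)$. Then $\eta(\xi-\pi^*\omega)\in T$ by (8). So $\mathcal S^s(X)$ is generated by the elements $\pi^*\omega$, the torsion elements, and the image of $\partial$.

The first assertion is clear if $e_j\ge K$. If $e_j<K$, then $2^{e_j}\mathbf r_j$ vanishes on these three kinds of generator, by (13), (14) and Lemma 6.2 respectively.

On the torsion subgroup $\rho=0$, so $\mathbf r_j=b_j/2^K$ there. Suppose $\mathbf k$ and all $\mathbf r_j$ vanish on a torsion element $\xi$. Then $\eta(\xi)$ lies in the top cohomological summand $H^{n-1}(X;\mathbb F_2)$. Poincaré duality matches the Atiyah–Hirzebruch filtrations, so this summand is $B$. Since $T\cap B=0$ and $\eta$ is injective on torsion, $\xi=0$.

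By Corollary B and counting, $(\mathbf k,\mathbf r_1,\dots,\mathbf r_c)$ therefore maps the torsion subgroup isomorphically onto the finite part of the target. Together with (3), this proves the theorem. ∎
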